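\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\z}{\mathcal{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Rearrangements for Omega-killed L\'evy processes]{Rearrangement inequalities for Omega-killed L\'evy processes without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

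\begin{document}

\begin{abstract}
In this paper we prove sharp rearrangement inequalities for additive functionals of non-symmetric real L\'evy processes. Only the integrand is rearranged, and the process is left unchanged.
We show that a L\'evy process satisfies the inequality on all events $\{X_t\in B\}$, $B\subset(0,\infty)$, if and only if it has no positive jumps.
As a consequence, for every spectrally negative L\'evy process the $\omega$-scale function of an interval is smallest, among killing rates with a given distribution, for the symmetric increasing rate.
For processes with completely monotone jumps in both directions, which include all stable processes, the inequality holds without any restriction on $X_t$.
This extends the isoperimetric inequalities for heat content, heat trace, principal eigenvalue and capacity to these non-reversible processes.
The proofs combine reflection in space, reversal of time and a switching of loop-erased walks.
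\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

L\'evy processes killed at a state-dependent rate appear in ruin theory, in the pricing of occupation time derivatives and in the study of non-local Schr\"odinger operators. Let $X$ be a spectrally negative L\'evy process with scale function $W$, let $\omega\geq0$ be the killing rate, and put
\[
\tau_0^-:=\inf\{t>0:X_t<0\},\qquad \tau_c^+:=\inf\{t>0:X_t>c\}.
\]
Li and Palmowski \cite{LP} proved that
\begin{equation}\label{exit}
\Em_x\left[\exp\left(-\int_0^{\tau_c^+}\omega(X_t)\,dt\right);\tau_c^+<\tau_0^-\right]=\frac{\w^{(\omega)}(x)}{\w^{(\omega)}(c)},
\end{equation}
where the $\omega$-scale function solves
\begin{equation}\label{volterra}
\w^{(\omega)}(x)=W(x)+\int_0^xW(x-y)\omega(y)\w^{(\omega)}(y)\,dy.
\end{equation}
This description has been extended to Markov additive processes \cite{CKLP}, to local times \cite{LZ} and to killing by additive functionals \cite{NP}, and it is used in dividend problems \cite{XLXP}. It is exact but implicit. Equation \eqref{volterra} has been solved only for a few special rates, and it does not show how survival depends on the shape of $\omega$. The first question of this kind is the isoperimetric one: among all rates with a given distribution function, which one kills least?

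For Brownian motion the answer goes back to Luttinger \cite{Lut}, Brascamp, Lieb and Luttinger \cite{BLL} and Friedberg and Luttinger \cite{FL}; see also \cite{BS}. It is the symmetric increasing rearrangement $\omega_*$. For jump processes the known general results are those of Watanabe \cite{Wat}, Ba\~nuelos and M\'endez-Hern\'andez \cite{BM} and Drewitz, Sousi and Sun \cite{DSS}. They hold in every dimension, but they compare $X$ with a different process $X^*$, obtained by removing the drift and rearranging the L\'evy density. They therefore do not identify the extremal rate for a given non-symmetric $X$. In the same way, the inequalities of Hamel, Nadirashvili and Russ \cite{HNR} for non-self-adjoint elliptic operators change the drift. Nadin \cite{Nadin} keeps a constant drift fixed in a periodic problem, using a variational formula specific to second order operators.

We show that the Brownian answer remains correct for every spectrally negative L\'evy process. With $\omega_*$ the symmetric increasing rearrangement of $\omega$ on $[0,c]$,
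\begin{equation}\label{introW}
\w^{(\omega)}(c)\geq\w^{(\omega_*)}(c).
\end{equation}
No assumption is made on the L\'evy measure. It may, for instance, be a single atom.

Inequality \eqref{introW} follows from a comparison at a fixed time. For convex $\Psi$ and the symmetric decreasing rearrangement $f^*$ of $f\geq0$, we prove that
\begin{multline}\label{intromain}
\int_\R\Em\left[\Psi\left(\int_0^tf(x+X_s)\,ds\right);X_t\in B\right]dx\\
\leq\int_\R\Em\left[\Psi\left(\int_0^tf^*(x+X_s)\,ds\right);X_t\in B\right]dx
\end{multline}
in two situations. In the first, $X$ has no positive jumps and $B$ is any Borel subset of $(0,\infty)$. This property characterizes the absence of positive jumps. In the second, $B=\R$ and $X$ has completely monotone jumps. This class was introduced by Rogers \cite{Rogers}, and it contains all stable, tempered stable, variance gamma, normal inverse Gaussian and hyperexponential processes. The inequality also holds for bridges in both classes. The same process stands on the two sides of \eqref{intromain}, so the bounds are attained. To our knowledge they are the first of this type for a general class of non-reversible jump processes.

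The classical proofs need transition kernels that are symmetric and decreasing. We use instead that a L\'evy process is invariant under reflection \emph{combined with} time reversal. This expresses the difference between the occupation of a point and of its mirror image through pairs of paths. The sign of the difference is then decided by the switching of loop-erased walks due to Fomin \cite{Fomin}. The switching applies when crossing paths are forced to meet. For one-sided jumps this is automatic. For completely monotone jumps it holds after the process is realized as the boundary trace of a planar walk, by a finite version of a construction of Kwa\'snicki \cite{Kwa}. Finally we slide intervals, as in \cite{BLL}, in an order suggested by the method of moving planes \cite{GNN}.

Section \ref{main} contains the statements, and Section \ref{examples} some special cases. The combinatorial tools are collected in Section \ref{facts}. The proofs are completed in Sections \ref{proofs} and \ref{proofsexit}.

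\section{Main results}\label{main}

\subsection{Basic notations}
Let $X$ be a real L\'evy process with Gaussian coefficient $\sigma$ and L\'evy measure $\Pi$. We write $\Em e^{i\theta X_t}=e^{t\psi(i\theta)}$, use $\Pm_x$ for the process started at $x$, and put $\Pm=\Pm_0$. We call $X$ \emph{spectrally negative} if it has no positive jumps and its paths are not a.s.\ non-increasing. We say that $X$ has \emph{completely monotone jumps} if $\Pi(dx)=\pi(x)\,dx$ and both $\pi(x)$ and $\pi(-x)$ are completely monotone on $(0,\infty)$. The two functions need not be related, either may vanish, and the drift and $\sigma$ are arbitrary.

Let $\F$ be the set of bounded, non-negative Borel functions with compact support. For $f\in\F$, let $f^*$ be the even function, non-increasing on $[0,\infty)$, whose level sets have the same Lebesgue measure as those of $f$. Elements of $\F^d$ are rearranged coordinatewise. Let $\nu_t$ be the occupation measure of $X$ on $[0,t]$. For a finite measure $\nu$ put
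\[
\nu[f](x):=\int f(x+y)\,\nu(dy),\qquad\text{so that}\qquad \nu_t[f](x)=\int_0^tf(x+X_s)\,ds.
\]
A function $\Psi:[0,\infty)^d\to\R$ is \emph{admissible} if it is $C^1$, $\Psi(0)=0$, and each partial derivative is non-decreasing in each variable. For $d=1$ the last condition is convexity. (Compare the supermodular integrands of \cite{BH}.) For admissible $\Psi$ and $f\in\F^d$ define
\[
\J_t(f;B):=\int_\R\Em\big[\Psi(\nu_t[f](x));X_t\in B\big]\,dx.
\]
The integral converges absolutely, since $\int\nu_t[f_j](x)\,dx=t\int f_j$.

For bridges we assume that
\begin{equation}\label{dens}
\int_\R|e^{s\psi(i\theta)}|\,d\theta<\infty\quad\text{for all }s>0.
\end{equation}
Then $X_s$ has a bounded continuous density $p_s$. If $p_t(0)>0$, the bridge of length $t$ from $0$ to $0$ has a law $\Pm^\br$, whose density on $\sigma(X_u,u\leq t-s)$ is $p_s(-X_{t-s})/p_t(0)$.

\subsection{Inequalities at a fixed time}

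\begin{thm}\label{thm:one}
For a real L\'evy process $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has no positive jumps.
\item[(ii)] For all $t>0$, all Borel sets $B\subset(0,\infty)$, all $d\geq1$, all admissible $\Psi$ and all $f\in\F^d$,
\begin{equation}\label{one}
\J_t(f;B)\leq\J_t(f^*;B).
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:two}
If $X$ has completely monotone jumps, then for all $t>0$, $d\geq1$, admissible $\Psi$ and $f\in\F^d$,
\begin{equation}\label{two}
\J_t(f;\R)\leq\J_t(f^*;\R).
\end{equation}
\end{thm}

\begin{thm}\label{thm:bridge}
Suppose that $X$ has no positive jumps or has completely monotone jumps, that \eqref{dens} holds and that $p_t(0)>0$. For admissible $\Psi$ and $f\in\F^d$,
\begin{equation}\label{bridge}
\int_\R\Em^\br\big[\Psi(\nu_t[f](x))\big]\,dx\leq\int_\R\Em^\br\big[\Psi(\nu_t[f^*](x))\big]\,dx.
\end{equation}
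Moreover, for $f\in\F$, every $x\in\R$ and every non-decreasing convex $\Theta:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{point}
\Em^\br\left[\Theta\left(\int_0^tf(x+X_s)\,ds\right)\right]\leq\Em^\br\left[\Theta\left(\int_0^tf^*(X_s)\,ds\right)\right].
\end{equation}
\end{thm}

\begin{rmk}
For symmetric processes without drift, a L\'evy density that decreases in $|x|$ is enough for such inequalities \cite{BM,DSS}. Without symmetry it is not. Let $X$ be compound Poisson with rate $1$ and jumps uniform on $(0,1)$, let $\Psi(u)=u^2$, and put $r_f(y)=\int f(x)f(x+y)\,dx$. The renewal density of the jump law equals $e^y$ on $(0,1)$. Hence, if the support of $f$ has diameter less than $1$,
\[
\lim_{t\to\infty}\frac{\J_t(f;\R)}{2t}=r_f(0)+\int_0^1r_f(y)e^y\,dy.
\]
For $f=\one_{[0,\delta]}+\one_{[1/2,1/2+\delta]}$ the last integral is $(1+e^{1/2}+o(1))\delta^2$ as $\delta\to0$. For $f^*$ it is $(2+o(1))\delta^2$. So \eqref{two} fails. We do not know the exact class of processes for which \eqref{two} holds.
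\end{rmk}

\subsection{Killed processes}
Let $D\subset\R$ be compact, let $\tau_D:=\inf\{t>0:X_t\notin D\}$, and let $\omega$ be a Borel function on $D$ with $0\leq\omega\leq M$. Let $D^*$ be the closed centred interval with the same measure as $D$. On $D^*$ put
\[
\omega^*:=(\omega\one_D)^*,\qquad\omega_*:=M-((M-\omega)\one_D)^*.
\]
When $D=[0,c]$ we translate these objects back to $[0,c]$, so that they are symmetric about $c/2$. From now on $\Theta:[0,\infty)\to[0,\infty)$ is continuous, convex and monotone. We write $\omega^\sharp=\omega^*$ if $\Theta$ is non-decreasing, and $\omega^\sharp=\omega_*$ if it is non-increasing.

\begin{cor}\label{cor:killed}
Suppose that $X$ has no positive jumps and $B\subset(0,\infty)$ is Borel, or that $X$ has completely monotone jumps and $B=\R$. Then
\begin{multline}\label{killed}
\int_D\Em_x\left[\Theta\left(\int_0^t\omega(X_s)\,ds\right);\tau_D\geq t,\ X_t-x\in B\right]dx\\
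\leq\int_{D^*}\Em_x\left[\Theta\left(\int_0^t\omega^\sharp(X_s)\,ds\right);\tau_{D^*}\geq t,\ X_t-x\in B\right]dx.
\end{multline}
Under the assumptions of Theorem \ref{thm:bridge}, the same holds for the bridge from $x$ to $x$, with no restriction involving $B$.
\end{cor}

For $\Theta(u)=e^{-u}$ the bridge version is Luttinger's inequality for the heat trace. With $B=\R$, \eqref{killed} is the inequality for the heat content
\[
Q_t(D,\omega):=\int_D\Em_x\left[e^{-\int_0^t\omega(X_s)\,ds};\tau_D\geq t\right]dx.
\]
The decay rate $\lambda(D,\omega):=-\limsup_{t\to\infty}t^{-1}\log Q_t(D,\omega)\in[0,\infty]$ plays the role of the principal eigenvalue. It obeys a Faber--Krahn inequality.

\begin{cor}\label{cor:FK}
We have $\lambda(D,\omega)\geq\lambda(D^*,\omega_*)$ if $X$ has completely monotone jumps, and also if $X$ is spectrally negative and $D=[0,c]$.
\end{cor}

\subsection{Exit problems}
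In this subsection $X$ is spectrally negative and $\omega$ is a bounded non-negative Borel function on $[0,c]$. Consider the law of $(\tau_c^+,\int_0^{\tau_c^+}\omega(X_t)\,dt)$ under $\Pm_x(\,\cdot\mid\tau_c^+<\tau_0^-)$. By \eqref{exit} and the estimate \eqref{ratio} below, it converges as $x\downarrow0$ to the law of a pair $(T,A^\omega)$ with
\begin{equation}\label{crossing}
\Em\big[e^{-qT-sA^\omega}\big]=\frac{W(c)}{\w^{(q+s\omega)}(c)},\qquad q,s\geq0.
\end{equation}
Thus $T$ is the duration of an upward crossing of $[0,c]$, and $A^\omega$ is the integral of $\omega$ along it.

\begin{thm}\label{thm:exit}
For every Borel function $\phi\geq0$,
\begin{equation}\label{cx}
\Em\big[\phi(T)\Theta(A^\omega)\big]\leq\Em\big[\phi(T)\Theta(A^{\omega^\sharp})\big].
\end{equation}
In particular, $\w^{(\omega)}(c)\geq\w^{(\omega_*)}(c)$.
\end{thm}

The second $\omega$-scale function $\z^{(\omega)}$ solves \eqref{volterra} with the first term $W(x)$ replaced by $1$. By \cite[Thm.~2.3]{LP}, $1/\z^{(\omega)}(c)$ is the probability that the process reflected at its infimum travels from $0$ to $c$ without being killed.

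\begin{cor}\label{cor:onesided}
\begin{enumerate}
\item[(i)] Let $\psi'(0+)\geq0$, and let $\omega_\uparrow$ be the non-decreasing rearrangement of $\omega$ on $[0,c]$. Then $\z^{(\omega)}(c)\geq\z^{(\omega_\uparrow)}(c)$.
\item[(ii)] Let $\psi'(0+)>0$ and $f\in\F$, and let $x$ lie below the supports of $f$ and $f^*$. Under $\Pm_x$, the perpetual integral $\int_0^\infty f(X_t)\,dt$ is smaller than $\int_0^\infty f^*(X_t)\,dt$ in the convex order.
\end{enumerate}
\end{cor}

\section{Examples}\label{examples}

\subsection{Occupation times of arbitrary sets}
Let $X$ be spectrally negative, with classical scale functions $W^{(q)}$ and $Z^{(q)}$; see \cite[Chap.~8]{Kyp}. Let $E\subset[0,c]$ be a Borel set of measure $2a$, and let $\omega=q\one_E$. Then $\omega_*$ equals $q$ on $[0,a]\cup[c-a,c]$ and vanishes elsewhere. The recursion for step functions in \cite[Sec.~3.4]{LP} and Theorem \ref{thm:exit} give
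\[
\w^{(q\one_E)}(c)\geq V(c)+q\int_{c-a}^cW^{(q)}(c-z)V(z)\,dz,
\]
where $V(x)=W(x)+q\int_0^aW(x-y)W^{(q)}(y)\,dy$. In the other direction, the time spent in $E$ during a crossing is dominated, in the increasing convex order, by the time spent in $[c/2-a,c/2+a]$. Laplace transforms of occupation times of intervals were found in \cite{LRZ}. Those formulas thus give sharp bounds for all Borel sets.

\subsection{Omega-model}
Let $\psi'(0+)>0$, and let bankruptcy occur at rate $q$ while the surplus is in a bounded Borel set $E$ of measure $a$; compare \cite{GSY}. For an initial surplus $x$ below $E$, Corollary \ref{cor:onesided}(ii) bounds the survival probability:
\[
\Em_x\left[e^{-q\int_0^\infty\one_E(X_t)\,dt}\right]\leq\left(1+\frac{q}{\psi'(0+)}\int_0^aZ^{(q)}(y)\,dy\right)^{-1}.
\]
The right-hand side is the value for $E=[0,a]$, which is $1/\z^{(q\one_{[0,a]})}(\infty)$ by \cite[Thm.~2.5]{LP}. So for any law of the claims, a connected distress zone is the least dangerous one.

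\subsection{Stable processes}
Let $X$ be stable with index $\alpha\in(0,2)$, arbitrary skewness and arbitrary drift. It has completely monotone jumps and satisfies \eqref{dens}. Hence the heat content, heat trace and Faber--Krahn inequalities hold for $X$ itself.

Now let $K$ be bounded and open, and let $K^\circ$ be an open interval of the same measure. Apply Theorem \ref{thm:two} to $f=\one_K$ and $\Psi(u)=e^{-pu}-1$, and let $p\to\infty$. We obtain
\[
\Em\Big|\bigcup_{s<t}(K-X_s)\Big|\geq\Em\Big|\bigcup_{s<t}(K^\circ-X_s)\Big|,
\]
where $|\cdot|$ is Lebesgue measure. Integration against $q^2e^{-qt}\,dt$ shows that $K^\circ$ has the smaller $q$-capacity for $X$. The same argument applies to every process with completely monotone jumps.

\section{Some preliminary facts}\label{facts}

Let $X$ be spectrally negative. For bounded, possibly complex $\omega$ and $y\leq x$, put
\begin{multline}\label{series}
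\w^{(\omega)}(x,y):=W(x-y)\\+\sum_{n\geq1}\int_{y<z_1<\dots<z_n<x}W(x-z_n)\omega(z_n)\cdots W(z_2-z_1)\omega(z_1)W(z_1-y)\,dz,
\end{multline}
and put $\w^{(\omega)}(x,y)=0$ for $y>x$. Then $\w^{(\omega)}(x)=\w^{(\omega)}(x,0)$. Since $W$ increases,
\begin{equation}\label{ratio}
\left|\frac{\w^{(\omega)}(x,y)}{W(x-y)}-1\right|\leq\exp\big(\|\omega\|_\infty(x-y)W(x-y)\big)-1,\qquad y<x.
\end{equation}
The same bound on the series shows that $\lambda\mapsto\w^{(\omega-\lambda)}(x,y)$ is entire. We shall use the resolvent formula \cite[Thm.~2.2]{LP}: for $\omega\geq0$ and $x,y\in(0,c)$,
\begin{multline}\label{resolvent}
\int_0^\infty\Em_x\left[e^{-\int_0^t\omega(X_s)\,ds};t<\tau_0^-\wedge\tau_c^+,X_t\in dy\right]dt\\
=\left(\frac{\w^{(\omega)}(x)\w^{(\omega)}(c,y)}{\w^{(\omega)}(c)}-\w^{(\omega)}(x,y)\right)dy.
\end{multline}

\subsection{The switching property}
Let $k,\kappa:\Z\to[0,\infty)$, with $k$ summable and $\kappa$ bounded. We consider walks on $\Z$ with steps of two kinds. An \emph{ordinary} step from $x$ to $y$ has weight $k(y-x)$. A \emph{closing} step from $x$ to $y$ has weight $\kappa(x-y)$. Only steps of positive weight are allowed. The weight $w(\gamma)$ of a walk $\gamma=(x_0,\dots,x_n)$, $n\geq0$, is the product of the weights of its steps. We put $\ell(\gamma):=\sum_{i=0}^n\delta_{x_i}$, and we write $x':=-x$.

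For a finite counting measure $L$, let $P_L(a\to b,\ a'\to b')$ be the sum of $w(\alpha)w(\beta)$ over the pairs of walks $\alpha$ from $a$ to $b$ and $\beta$ from $a'$ to $b'$ which satisfy $\ell(\alpha)+\ell(\beta)=L$ and contain exactly one closing step between them. We say that $(k,\kappa)$ has the \emph{switching property} if
\begin{equation}\label{switch}
P_L(x\to y',\ x'\to y)\leq P_L(x\to y,\ x'\to y')\qquad\text{for all $x,y<0$ and all $L$.}
\end{equation}
This property is unaffected when $k$ or $\kappa$ is multiplied by a positive constant. It has the obvious meaning on $\eps\Z$.

The next lemma is the two-path case of Fomin's involution \cite{Fomin}. We include the proof.

\begin{lem}\label{lem:fomin}
In a directed multigraph, suppose that every walk from $a_1$ to $b_2$ shares a vertex with every walk from $a_2$ to $b_1$. Then there is an injection from pairs of walks $(a_1\to b_2,\ a_2\to b_1)$ to pairs $(a_1\to b_1,\ a_2\to b_2)$ which preserves the total number of uses of each edge and of each vertex.
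\end{lem}

\begin{proof}
Take a pair $(\alpha,\beta)$ of the first kind. Put $s_0=0$ and $u_0=\alpha_0$. As long as $u_i$ is not the end point of $\alpha$, let $s_{i+1}-1$ be the time of the last visit of $\alpha$ to $u_i$, and put $u_{i+1}=\alpha_{s_{i+1}}$. The resulting sequence $u$ is a walk from $a_1$ to $b_2$, so it meets $\beta$. Let $j$ be the least index with $u_j\in\beta$, and let $r$ be the time of the first visit of $\beta$ to $u_j$.

Exchange the part of $\alpha$ after time $s_j$ with the part of $\beta$ after time $r$. Neither of these parts visits $u_0,\dots,u_{j-1}$. Hence the same procedure applied to the new pair produces the same $j$, $s_j$ and $r$, and it restores $(\alpha,\beta)$.
\end{proof}

The switching property is used through the following comparison of closed walks.

\begin{lem}\label{lem:loops}
Let $(k,\kappa)$ have the switching property, and let $n\geq1$. Let $G$ be a bounded function on the counting measures of mass $n+1$, such that $G(\ell+\delta_y)\geq G(\ell+\delta_{y'})$ for all $y<0$ and all $\ell$ of mass $n$. Put
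\[
\Gamma(x):=\sum_\gamma w(\gamma)G(\ell(\gamma)),
\]
the sum being over walks from $x$ to $x$ with $n$ steps, exactly one of which is closing. Then $\Gamma(x)\geq\Gamma(x')$ for $x<0$.
\end{lem}

\begin{proof}
All sums below converge absolutely, because $k$ is summable and $\kappa$ is bounded. For $\gamma=(x_0,\dots,x_n)$ let $\bar\gamma=(x_n',\dots,x_0')$, each step keeping its kind. The two walks have the same increments, so $w(\bar\gamma)=w(\gamma)$. Therefore
\[
\Gamma(x)-\Gamma(x')=\sum_{\gamma:x\to x}w(\gamma)\sum_{j=0}^n\big[G(\ell_{j+1})-G(\ell_j)\big],\qquad\ell_j:=\sum_{i<j}\delta_{x_i}+\sum_{i\geq j}\delta_{x_i'}.
\]
Given $(\gamma,j)$, put $y=x_j$, $\alpha=(x_0,\dots,x_j)$, $\beta=(x_n',\dots,x_j')$ and $L=\ell(\alpha)+\ell(\beta)$. Then $w(\gamma)=w(\alpha)w(\beta)$, $\ell_{j+1}=L-\delta_{y'}$ and $\ell_j=L-\delta_y$. The map $(\gamma,j)\mapsto(\alpha,\beta)$ is a bijection onto the pairs $(x\to y,\ x'\to y')$, $y\in\Z$, with $n$ steps in total, exactly one of them closing.

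The terms with $y=0$ vanish. Grouping $y$ with $y'$ gives
\begin{multline*}
\Gamma(x)-\Gamma(x')=\sum_{y<0}\sum_L\big[G(L-\delta_{y'})-G(L-\delta_y)\big]\\
\times\big[P_L(x\to y,\ x'\to y')-P_L(x\to y',\ x'\to y)\big],
\end{multline*}
where $L$ has mass $n+2$ and charges both $y$ and $y'$. Both brackets are non-negative.
\end{proof}

\subsection{Lattice approximations}
Fix $t>0$. An \emph{approximation} of $X$ is a sequence of triples $(\eps,n,k)$, with $\eps\to0$, $n\to\infty$ and $k$ a probability on $\eps\Z$, such that the random walk $S$ with step law $k$ satisfies $S_n\to X_t$ in law. We suppress the index of the sequence. By Skorokhod's theorem \cite[Thm.~16.14]{Kal}, the process $s\mapsto S_{\lfloor ns/t\rfloor}$ then converges in law to $X$ in the Skorokhod space.

\begin{lem}\label{lem:skip}
If $X$ has no positive jumps, then it has an approximation such that $(k,\kappa)$ has the switching property for every bounded $\kappa\geq0$ vanishing on $(-\infty,0)$.
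\end{lem}

\begin{proof}
We first find an approximation in which $k$ vanishes on $(\eps,\infty)$. The Gaussian part and any negative drift are limits of small negative jumps, compensated in the first case. By a diagonal argument we may thus assume that $X_s=bs-\sum_{i\leq N_s}U_i$, where $b>0$, $N$ is a Poisson process of rate $\vartheta$ and the $U_i>0$ are i.i.d. Take $\eps=bt/n$. Let a step be $\eps$ with probability $1-\vartheta t/n$, and $-\eps\lceil U_1/\eps\rceil$ otherwise. Then $S_n\to X_t$ in law.

No step of either kind now goes up by more than one site. So for $x,y<0$, a walk from $x$ to $y'$ visits every site of $[x,y']$. This interval contains $y$ if $x\leq y$, and it contains $x'$ if $y\leq x$. Hence the walk meets every walk from $x'$ to $y$, and Lemma \ref{lem:fomin} gives \eqref{switch}.
\end{proof}

For two-sided jumps we need a continued fraction. It is an elementary special case of the representation in \cite{Kwa}.

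\begin{lem}\label{lem:cf}
Let
\begin{equation}\label{class}
F(z)=m_0-az^2-bz-\sum_{j=1}^r\frac{m_jz}{p_j-z},
\end{equation}
where $a\geq0$, $b\in\R$, $m_0,\dots,m_r>0$, and the $p_j$ are distinct non-zero real numbers. There are $N\geq0$, constants $\lambda_i>0$ and polynomials $P_i(z)=a_iz^2+b_iz$, with $a_i\geq0$, $b_i\in\R$ and $a_0=a$, such that $F=F_0$, where
\begin{equation}\label{cf}
F_N=\lambda_N-P_N,\qquad F_i=\frac{\lambda_iF_{i+1}}{1+F_{i+1}}-P_i\quad(0\leq i<N).
\end{equation}
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Recall that a non-constant real rational function maps the upper half-plane into itself exactly when it has the form $az+b+\sum m_j/(p_j-z)$, with $a\geq0$, $m_j>0$ and real $b,p_j$. This class is stable under $u\mapsto-1/u$.

Let $r\geq1$ and $p_0=0$. Put $v(z)=\sum_{j=0}^rm_j/(p_j-z)$ and $\lambda_0=\sum_{j=0}^r m_j$, so that $F=-zv-az^2-bz$. The function $-\lambda_0/v$ belongs to the class, has $r$ finite poles, and is asymptotic to $z$ at infinity. Hence $u:=-\lambda_0/v-z$ belongs to the class and has degree $r$. Also $u(0)=0$. It follows that $-1/u$ belongs to the class and has at most $r$ finite poles, one of them at $0$. This says that $F_1:=z/u$ has the form \eqref{class} with a smaller $r$. Finally, $\lambda_0F_1/(1+F_1)=\lambda_0z/(u+z)=-zv$.
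\end{proof}

\begin{lem}\label{lem:planar}
If $X$ has completely monotone jumps, then it has an approximation such that both $(k,1)$ and $(k,\one_{\{0\}})$ have the switching property, and
\begin{equation}\label{lazy}
k(0)\geq\frac12,\qquad k(\pm\eps)\geq\frac{\sigma^2t}{2n\eps^2}.
\end{equation}
\end{lem}

\begin{proof}
By Bernstein's theorem, $\pi(\pm x)=\int_{(0,\infty)}e^{-px}\mu_\pm(dp)$. Restrict $\mu_\pm$ to compact sets, and then approximate them by finitely supported measures, keeping $\sigma$ and the linear coefficient in the L\'evy--Khintchine formula fixed. The exponents converge. By a diagonal argument we may therefore assume that $\mu_\pm$ have finite support. Then $F=1-\psi$ has the form \eqref{class} with $m_0=1$ and $a=\sigma^2/2$. Expand it as in \eqref{cf}.

\emph{The network.} We define a Markov chain on $(\eps\Z\times\{0,\dots,N\})\cup\{\partial\}$, where every point $(x,N+1)$ is identified with $\partial$. From $(x,i)$ there are moves
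\begin{itemize}
\item to $(x\pm\eps,i)$, at rate $r_i^\pm:=a_i\eps^{-2}+\max(\pm b_i,0)\eps^{-1}$;
\item to $(x,i+1)$, at rate $\lambda_i$;
\item to $(x,i-1)$, at rate $1$, provided that $i\geq1$.
\end{itemize}
For $i\geq1$ the transition probabilities are proportional to these rates. For $i=0$ they are the rates multiplied by $h:=t/n$, and the remaining probability is put on a loop. We take $n$ so large that the loop has probability at least $1/2$. The vertices $(x,0)$ form the \emph{base}, which we identify with $\eps\Z$.

Let $\tilde k(y-x)$ be the probability that the chain started at $x$ makes its next visit to the base at $y$, without having reached $\partial$. Define $F_i^\eps$ by \eqref{cf}, with $P_i(z)$ replaced by $r_i^+(e^{\eps z}-1)+r_i^-(e^{-\eps z}-1)$. For imaginary $z$, downward induction on $i$ gives $\operatorname{Re}F_i^\eps(z)\geq0$ and $F_i^\eps(z)\to F_i(z)$ as $\eps\to0$.

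Start the chain at level $i\geq1$, and let $Y$ be its horizontal displacement on reaching level $i-1$. Let $G_i(z)$ be the expectation of $e^{zY}$ on the event that this happens before $\partial$ is reached, and put $G_{N+1}=0$. Conditioning on the first move gives
\[
(r_i^++r_i^-+\lambda_i+1)G_i=\big(r_i^+e^{\eps z}+r_i^-e^{-\eps z}+\lambda_iG_{i+1}\big)G_i+1.
\]
Hence $G_i=1/(1+F_i^\eps)$, and
\[
\sum_y\tilde k(y)e^{zy}=1-hF_0^\eps(z).
\]
As $F_0^\eps(0)=F(0)=1$, the measure $k:=\tilde k/(1-h)$ is a probability. It satisfies \eqref{lazy}. The $n$-th power of its transform tends to $e^{t(1-F_0^\eps(z))}$ as $n\to\infty$, and this tends to $e^{t\psi(z)}$ as $\eps\to0$. A diagonal choice gives an approximation of $X$.

\emph{The switching property.} Give each move its probability as weight. Add a marked edge of weight $1$ from $\partial$ to every vertex $(x,N)$. Draw the graph in the closed upper half-plane with straight edges, placing $\partial$ at the point $(0,N+1)$. Edges then do not cross, and the base lies on the boundary line. Let $x,y<0$. Either $x=y$, or exactly one of the points $y,x'$ lies between $x$ and $y'$. By the Jordan curve theorem, every walk from $x$ to $y'$ shares a vertex with every walk from $x'$ to $y$. So Lemma \ref{lem:fomin} applies. Its injection preserves weights, visits to the base and the number of marked edges.

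Cut the walks at their visits to the base. The pieces from $x$ to $y$ with no marked edge have total weight $\tilde k(y-x)$. Those with exactly one marked edge have total weight $hc_0$, where $c_0>0$ is the probability that the chain started at level $N$ is on the base before it reaches $\partial$. Indeed, the part up to $\partial$ contributes $h$. The remaining part, summed over the marked edges, contributes $c_0$ by translation invariance. This weight does not depend on $x$ and $y$. Summing over the pairs with a prescribed counting measure on the base and exactly one marked edge, we obtain \eqref{switch} for $(\tilde k,hc_0)$, and hence for $(k,1)$.

For $(k,\one_{\{0\}})$, use the same argument with a marked loop of weight $1$ at each base vertex in place of the edges leaving $\partial$.
\end{proof}

\section{Proofs of rearrangement inequalities}\label{proofs}

We treat three cases together. In each, $\mathbf E$ denotes integration with respect to a finite measure on paths.
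\begin{enumerate}
\item[(a)] $X$ has no positive jumps, and $\mathbf E[\,\cdot\,]=\Em[\,\cdot\,\kappa(X_t)]$, where $\kappa\geq0$ is continuous with compact support in $(0,\infty)$.
\item[(b)] $X$ has completely monotone jumps, and $\mathbf E=\Em$.
\item[(c)] $X$ is as in Theorem \ref{thm:bridge}, and $\mathbf E=\Em^\br$.
\end{enumerate}

\subsection{An infinitesimal inequality}

\begin{prop}\label{prop:key}
Let $f\in\F^d$ be continuous, and let $g$ be continuous with compact support. Suppose that for some $m\in\R$, all $x\leq m$ and all $j$,
\[
f_j(x)\geq f_j(2m-x),\qquad g(x)=-g(2m-x)\geq0.
\]
Let $\Lambda$ be continuous on $[0,\infty)^d$ and non-decreasing in each variable, and put
\[
H(\nu):=\int_\R\Lambda(\nu[f](x))\,\nu[g](x)\,dx.
\]
Then $\mathbf E[H(\nu_t)]\geq0$ in each of the cases (a), (b) and (c).
\end{prop}

\begin{proof}
By translation we may take $m=0$. A change of variable gives
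\[
H(\nu)=\int_\R g(v)\int\Lambda\big(\nu[f](v-y)\big)\,\nu(dy)\,dv.
\]
On measures of mass at most $t$, the functional $H$ is bounded. It is weakly continuous, because weak convergence of $\nu$ implies uniform convergence of $\nu[f]$. It also satisfies $|H(\nu)-H(\tilde\nu)|\leq\varpi(\|\nu-\tilde\nu\|)$, where $\|\cdot\|$ is the total variation norm and $\varpi$ is non-decreasing with $\varpi(0+)=0$.

\emph{The lattice inequality.} Let $S$ be a random walk on $\eps\Z$ with $S_0=0$ and step law $k$, and suppose that $(k,\kappa)$ has the switching property. Put $\nu^S=\frac tn\sum_{i=0}^{n-1}\delta_{S_i}$. We apply Lemma \ref{lem:loops} to $G(\ell)=\Lambda(\frac tn\int f\,d\ell)$. Removing the closing step from a closed walk rooted at $v$ leaves a path $(S_0,\dots,S_{n-1})$, translated so that one distinguished point $S_i$ lies at $v$. Thus
\[
\Gamma(v)=\sum_{i=0}^{n-1}\Em\left[\kappa(S_{n-1})\Lambda\Big(\nu^S[f](v-S_i)+\frac tnf(v)\Big)\right].
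\]
Since $g$ is odd and non-negative on the left, the lemma gives $\sum_{v\in\eps\Z}g(v)\Gamma(v)\geq0$. Multiply this by $\eps t/n$. The result is the expectation of $\kappa(S_{n-1})$ times a Riemann sum for $H(\nu^S)$, in which the argument of $\Lambda$ is shifted by $\frac tnf(v)$. By uniform continuity of $f$, $g$ and $\Lambda$ on the relevant ranges,
\begin{equation}\label{lattice}
\Em\big[\kappa(S_{n-1})H(\nu^S)\big]\geq-e(\eps,n)\,\Em\big[\kappa(S_{n-1})\big],
\end{equation}
where $e(\eps,n)$ does not depend on $k$ or $\kappa$, and tends to $0$ as $\eps\to0$ and $n\to\infty$.

\emph{Cases (a) and (b).} Along an approximation, $(\nu^S,S_{n-1})$ converges in law to $(\nu_t,X_t)$. Use Lemma \ref{lem:skip} in case (a), and Lemma \ref{lem:planar} with $\kappa=1$ in case (b). Then pass to the limit in \eqref{lattice}.

\emph{Case (c).} It is enough to prove that, for $0<s<t$,
\begin{equation}\label{cut}
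\Em\big[H(\nu_{t-s})p_s(-X_{t-s})\big]\geq-\varpi(s)p_t(0).
\end{equation}
Indeed, \eqref{cut} says that $\Em^\br H(\nu_{t-s})\geq-\varpi(s)$, and we can let $s\to0$.

If $X$ has no positive jumps, case (a) and the Markov property give
\[
\Em\left[H(\nu_{t-s})\int\kappa(z)p_s(z-X_{t-s})\,dz\right]\geq-\varpi(s)\int\kappa(z)p_t(z)\,dz.
\]
Letting $\kappa(z)\,dz$ converge to $\delta_0$ yields \eqref{cut}.

Now let $X$ have completely monotone jumps, and suppose first that $\sigma>0$. Take the approximation of Lemma \ref{lem:planar}. By \eqref{lazy}, the characteristic function $\hat k$ of a step satisfies
\[
|\hat k(\theta)|^2\leq1-2k(0)\big(k(\eps)+k(-\eps)\big)(1-\cos\eps\theta)\leq1-\frac{2\sigma^2t\theta^2}{\pi^2n},\qquad|\theta|\leq\pi/\eps.
\]
Let $0<s\leq t$ and $r=\lfloor(n-1)s/t\rfloor$. Fourier inversion and dominated convergence give
\begin{equation}\label{llt}
\sup_{y\in\eps\Z}\big|\eps^{-1}\Pm(S_r=y)-p_s(y)\big|\to0.
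\end{equation}
Use \eqref{lattice} with $\kappa=\eps^{-1}\one_{\{0\}}$. By \eqref{llt} with $s=t$, we have $\Em\kappa(S_{n-1})\to p_t(0)$. For $s<t$, remove the last $r$ points from $\nu^S$, which changes $H$ by at most $\varpi(s)$. The Markov property at time $n-1-r$ and \eqref{llt} then give \eqref{cut} in the limit.

If $\sigma=0$, add a small independent Brownian motion to $X$ and let its variance tend to $0$. By \eqref{dens} the densities converge uniformly, and $\varpi$ does not depend on the process. So \eqref{cut} is preserved.
\end{proof}

\subsection{Proof of formulas \eqref{one}, \eqref{two} and \eqref{bridge}}
Put $\J(f):=\int_\R\mathbf E[\Psi(\nu_t[f](x))]\,dx$. We prove that $\J(f)\leq\J(f^*)$ in the cases (a), (b) and (c). This gives \eqref{two} and \eqref{bridge}. It also gives \eqref{one}, because the finite signed measure $\J_t(f^*;\cdot)-\J_t(f;\cdot)$ then has a non-negative integral against every $\kappa$ allowed in (a).

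The functional $\J$ is translation invariant. On uniformly bounded subsets of $\F^d$ it is Lipschitz for the $L^1$ norm. Rearrangement is a contraction in $L^1$; see \cite[Thm.~3.5]{LL}. We may therefore assume that
\[
f_j=\delta\sum_r\one_{E_{j,r}},
\]
where the sum is finite and $E_{j,1}\supset E_{j,2}\supset\cdots$ are finite unions of bounded intervals. Then $f_j^*=\delta\sum_r\one_{E_{j,r}}^*$ almost everywhere.

Let $\rho$ be a smooth, even probability density with compact support, non-increasing on $[0,\infty)$. For an interval $I$ put $\rho_I=\rho\star\one_I$, where $\star$ is convolution. This function is symmetric about the midpoint of $I$ and non-decreasing to the left of it.

A \emph{configuration} is a finite family of bounded intervals, each with a label $(j,r)$, such that intervals with the same label have disjoint closures. It defines a function $u=(u_1,\dots,u_d)$, where $u_j=\delta\sum\rho_I$ and the sum is over the intervals whose label begins with $j$. We start from the configuration representing the sets $E_{j,r}$, for which $u=\rho\star f$.

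Suppose that the midpoints are not all equal. Move all intervals with the largest midpoint to the left at unit speed. Stop when they reach the next midpoint, or when one of them touches an interval with the same label. Replace each touching pair by its union, which does not change $u$.

Let $u^s$ be the function at time $s$ of this motion, and let $m$ be the midpoint of the moving intervals at that time. Every midpoint is at most $m$, so $u_j^s(x)\geq u_j^s(2m-x)$ for $x\leq m$. The derivative $g_j:=\partial_su_j^s$ is the sum of $\delta\rho_I'$ over the moving intervals whose label begins with $j$. It is odd about $m$ and non-negative to the left of $m$. By Proposition \ref{prop:key} with $\Lambda=\partial_j\Psi$,
\[
\frac d{ds}\J(u^s)=\sum_{j=1}^d\mathbf E\int_\R\partial_j\Psi\big(\nu_t[u^s](x)\big)\,\nu_t[g_j](x)\,dx\geq0.
\]

We repeat this motion. Each repetition either lowers the number of intervals, or keeps that number and lowers the number of distinct midpoints. So after finitely many repetitions all midpoints coincide. Each label $(j,r)$ is then carried by a single interval, of length $|E_{j,r}|$. The final function is thus a translate of $\rho\star f^*$, and $\J(\rho\star f)\leq\J(\rho\star f^*)$. Letting $\rho$ converge to $\delta_0$ finishes the proof. \qed

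\subsection{Proof of Theorem \ref{thm:one}: the converse}
Suppose that $\Pi(0,\infty)>0$. Choose $B=(a,a+\delta)$ with $0<3\delta<a$, $\Pi(B)>0$, and no atom of $\Pi$ at the end points. Take $\Psi(u)=u^2$. With $r_f(y)=\int f(x)f(x+y)\,dx$ we have
\[
\J_t(f;B)=t^2\int_0^1\!\!\int_0^1\Em\big[r_f(X_{tu}-X_{ts});X_t\in B\big]\,du\,ds.
\]
For $s<u$ and $v=u-s$, the pair $(X_{tu}-X_{ts},\,X_t-X_{tu}+X_{ts})$ has the law at time $t$ of a planar L\'evy process with L\'evy measure $v\,\Pi\otimes\delta_0+(1-v)\,\delta_0\otimes\Pi$. Its law divided by $t$ converges to this measure away from the origin as $t\to0$; see \cite[Cor.~8.9]{Sato}. The function $r_f$ is even, bounded and continuous, so dominated convergence gives
\[
\lim_{t\to0}t^{-3}\J_t(f;B)=\frac23r_f(0)\Pi(B)+\frac13\int_Br_f(y)\,\Pi(dy).
\]
Take $f=\one_{[0,\delta]}+\one_{[a,a+2\delta]}$. On $B$ we have $r_f\geq\delta$ and $r_{f^*}=0$, while $r_f(0)=r_{f^*}(0)$. Hence \eqref{one} fails for small $t$. \qed

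\subsection{Proof of Theorem \ref{thm:bridge}: formula \eqref{point}}
Replacing $\Theta(u)$ by $\delta^{-1}\int_u^{u+\delta}\Theta$, we may assume that $\Theta$ is $C^1$. Then $\Psi(u,v)=\Theta(u)v$ is admissible. Put $\chi_f(z):=\Em^\br\Theta(\nu_t[f](z))$.

The bridge has exchangeable increments, so its law is invariant under cyclic shifts. Thus for each $s\in[0,t]$, the translate of $\nu_t$ by $-X_s$ has the same law as $\nu_t$. For $g\in\F$ it follows that
\[
\int_\R\Em^\br\big[\Theta(\nu_t[f](y))\,\nu_t[g](y)\big]\,dy=t\int_\R g(z)\chi_f(z)\,dz.
\]
Now \eqref{bridge} with $g=\one_{[x-\delta,x+\delta]}$ gives $\int_{x-\delta}^{x+\delta}\chi_f\leq\int_{-\delta}^{\delta}\chi_{f^*}$. Both $\chi_f$ and $\chi_{f^*}$ are continuous, because $\Theta$ is locally Lipschitz and $X_s$ has a bounded density under $\Pm^\br$ for $0<s<t$. Divide by $2\delta$ and let $\delta\to0$. \qed

\section{Proofs of exit inequalities}\label{proofsexit}

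\subsection{Proof of Corollary \ref{cor:killed}}
As above, we may assume that $\Theta$ is $C^1$. If $\Theta$ is non-decreasing, then $\Psi(u,v)=\Theta(u)(v/t)^p$ is admissible for $p\geq2$. Apply the relevant theorem to $f=(\omega\one_D,\one_D)$ and let $p\to\infty$. The factor $(v/t)^p$ decreases to the indicator that the path is in $D$ at almost every time before $t$. Since $D$ is closed and the path is right-continuous, this is the event that the path starts in $D$ and $\tau_D\geq t$. Dominated convergence gives \eqref{killed} and its bridge version.

If $\Theta$ is non-increasing, apply the first case to the rate $M-\omega$ and to the function $u\mapsto\Theta(Mt-u)$, continued linearly for $u>Mt$. \qed

\subsection{Proof of Theorem \ref{thm:exit}}
Let $D=[0,c]$, so that $\tau_D=\tau_0^-\wedge\tau_c^+$. For $0<\delta<c$ define a measure on $[0,\infty)^2$ by
\[
\mu_\delta^\omega(dt,da):=dt\int_0^c\Pm_x\left(\int_0^t\omega(X_s)\,ds\in da,\ \tau_D\geq t,\ X_t-x>c-\delta\right)dx.
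\]
Put $\eta=q+s\omega$. Recall that $\w^{(\eta)}(x,y)=0$ for $y>x$. So \eqref{resolvent} gives
\begin{equation}\label{mudelta}
\int e^{-qt-sa}\mu_\delta^\omega(dt,da)=\frac{N_\delta(\eta)}{\w^{(\eta)}(c)},
\end{equation}
where
\[
N_\delta(\eta):=\iint_{0<x<y<c,\ y-x>c-\delta}\w^{(\eta)}(x)\w^{(\eta)}(c,y)\,dx\,dy.
\]
In this integral $x<\delta$ and $c-y<\delta$. Hence \eqref{ratio} shows that
\begin{equation}\label{Nlimit}
N_\delta(\eta)/N_\delta(0)\to1\quad\text{as }\delta\to0,\qquad\text{for every bounded }\eta.
\end{equation}
The mass of $\mu_\delta^\omega$ is $N_\delta(0)/W(c)$, which does not depend on $\omega$. By \eqref{crossing}, \eqref{mudelta} and \eqref{Nlimit}, the normalized measures converge weakly to the law of $(T,A^\omega)$.

Corollary \ref{cor:killed} with $B=(c-\delta,\infty)$ gives
\[
\int\phi(t)\Theta(a)\,\mu_\delta^\omega(dt,da)\leq\int\phi(t)\Theta(a)\,\mu_\delta^{\omega^\sharp}(dt,da).
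\]
All these measures are carried by $\{a\leq Mt\}$. So for continuous $\phi\geq0$ with compact support we may normalize and let $\delta\to0$, which gives \eqref{cx}. As functions of $\phi$, the two sides of \eqref{cx} are Radon measures, so the inequality extends to all Borel $\phi\geq0$. The last assertion is the case $\phi=1$ and $\Theta(a)=e^{-a}$. \qed

\subsection{Proof of Corollary \ref{cor:FK}}
For completely monotone jumps, \eqref{killed} gives $Q_t(D,\omega)\leq Q_t(D^*,\omega_*)$, and the claim follows.

Let $X$ be spectrally negative and $D=[0,c]$. We may assume that $\lambda_0:=\lambda(D,\omega)$ is finite. Since $Q_t$ is non-increasing in $t$, the number $\lambda_0$ is the abscissa of convergence of $\int_0^\infty e^{\lambda t}Q_t(D,\omega)\,dt$. By \eqref{resolvent}, for $\lambda\leq0$ this integral is an entire function of $\lambda$ divided by $\w^{(\omega-\lambda)}(c)$. The abscissa of convergence of the Laplace transform of a non-negative function is a singular point \cite[Chap.~II, Thm.~5b]{Widder}. Hence $\w^{(\omega-\lambda_0)}(c)=0$.

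By \eqref{Nlimit} we can fix $\delta$ with $N_\delta(\omega-\lambda_0)>0$. Then the meromorphic function $N_\delta(\omega-\lambda)/\w^{(\omega-\lambda)}(c)$ has a pole at $\lambda_0$. In view of \eqref{mudelta}, the integral $\int e^{\lambda t-a}\,d\mu_\delta^\omega$ diverges for every $\lambda>\lambda_0$. By Corollary \ref{cor:killed}, this integral is at most
\[
\int e^{\lambda t-a}\,d\mu_\delta^{\omega_*}\leq\int_0^\infty e^{\lambda t}Q_t(D^*,\omega_*)\,dt.
\]
Therefore $\lambda(D^*,\omega_*)\leq\lambda_0$. \qed

\subsection{Proof of Corollary \ref{cor:onesided}}
(i) On $[-R-c,R+c]$ put $\omega_R(x)=\omega(|x|-R)$ for $|x|\geq R$, and $\omega_R(x)=0$ otherwise. The symmetric increasing rearrangement of $\omega_R$ is $(\omega_\uparrow)_R$.

Expand $\w^{(\omega_R)}(R+c,-R-c)$ by \eqref{series}. In each term exactly one factor $W$ spans $(-R,R)$, and it has the form $W(2R+y)$ with $0\leq y\leq2c$. Since $\psi'(0+)\geq0$,
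\[
\frac{W(2R)}{W(2R+2c)}=\Pm(\tau_{2c}^+<\tau_{-2R}^-)\to1\quad\text{as }R\to\infty,
\]
where $\tau^-_{-2R}$ is the first passage time below $-2R$. The factors on either side of $(-R,R)$ sum to
\[
1+\sum_{n\geq1}\int_{0<z_1<\dots<z_n<c}W(c-z_n)\omega(z_n)\cdots W(z_2-z_1)\omega(z_1)\,dz=\z^{(\omega)}(c).
\]
Hence $\w^{(\omega_R)}(R+c,-R-c)/W(2R)\to\z^{(\omega)}(c)^2$. The same holds for $\omega_\uparrow$, and the claim follows from Theorem \ref{thm:exit}.

(ii) Let $R$ be so large that $x$ and both supports lie in $(-R,R)$. An upward crossing of $[-R,R]$ passes through $x$, and it collects nothing from $f$ before doing so. By the strong Markov property, the variable $A^f$ for this interval has the law of $\int_0^{\tau_R^+}f(X_t)\,dt$ under $\Pm_x(\,\cdot\mid\tau_R^+<\tau_{-R}^-)$. The same is true for $f^*$. The probability of the conditioning event tends to $1$ as $R\to\infty$.

The potential density of $X$ equals $1/\psi'(0+)$ above the starting point; see \cite[Chap.~8]{Kyp}. So both perpetual integrals have mean $\int f/\psi'(0+)$. Apply \eqref{cx} with $\phi=1$ and $\Theta(a)=(a-b)^+$, $b\geq0$, and let $R\to\infty$. Dominated convergence shows that the perpetual integrals are ordered in the increasing convex order. As their means are equal, they are ordered in the convex order. \qed

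\end{document}
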